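\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\La}{\Lambda}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\Mfr}{\mathcal{M}_1^{\mathit{fr}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Ruling, weave, Deodhar and sheaf decompositions via relative positions of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

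\begin{abstract}
Asplund, Capovilla-Searle, Hughes, Leverson, Li and Wu proved that the ruling, weave, Deodhar and sheaf decompositions associated to a positive braid coincide. We give a short proof of their theorem, including the isomorphisms between the four underlying varieties. Each variety is the quotient of one space of closed chains of flags by the unipotent group. Each decomposition records the position of every flag in the chain relative to the first one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
A positive braid gives rise to algebraic varieties in both contact topology and Lie theory. On the contact side, one closes the braid to a Legendrian link and considers augmentations of its Chekanov--Eliashberg differential graded algebra (dga), or sheaves with singular support on it. Henry--Rutherford \cite{HR} and Shende--Treumann--Zaslow \cite{STZ} cut such spaces into pieces indexed by the normal rulings of Fuchs \cite{Fuchs} and Chekanov--Pushkar' \cite{CP}. On the Lie-theoretic side, one considers chains of flags whose steps are prescribed by the braid. These spaces are cut into pieces by the method of Deodhar \cite{Deodhar,Mellit,GLTW}, and also by weaves \cite{CZ,CGGS}.

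Asplund--Capovilla-Searle--Hughes--Leverson--Li--Wu \cite{ACHLLW} showed that the four constructions give the same pieces. The purpose of this paper is to give a simpler proof of that result.

\subsection{Main result}
Let $\beta$ be a positive braid word on $n$ strands whose Demazure product $\delta(\beta)$ is the longest permutation $w_0$. Let $\Delta$ be the half twist and let $\La(\beta\Delta)$ be the Legendrian $(-1)$-closure of $\beta\Delta$, with one marked point for each strand. The four varieties are the augmentation variety $\Aug(\La(\beta\Delta))$, the braid variety $X(\beta)$, the braid Richardson variety $R^\circ_{w_0,\beta}$, and the framed moduli space of sheaves $\Mfr(\La(\beta\Delta))$.

\begin{theorem}[{\cite[Theorem 1.1]{ACHLLW}}]\label{thm:main}
Let $\beta\in\Br_n^+$ satisfy $\delta(\beta)=w_0$. There are isomorphisms
\[
\Aug(\La(\beta\Delta))\cong X(\beta)\cong R^\circ_{w_0,\beta}\cong \Mfr(\La(\beta\Delta))
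\]
and a bijection $\rho\mapsto\fv_\rho$ from normal rulings of $\La(\beta\Delta)$ to distinguished sequences for $w_0$ such that, for every $\rho$, the isomorphisms identify the following subsets:
\begin{itemize}
\item the piece of the ruling decomposition of $\Aug(\La(\beta\Delta))$ indexed by $\rho$;
\item the piece of $X(\beta)$ given by any right simplifying weave associated to $\rho$;
\item the Deodhar piece of $R^\circ_{w_0,\beta}$ indexed by $\fv_\rho$;
\item the piece of the sheaf decomposition of $\Mfr(\La(\beta\Delta))$ indexed by $\rho$.
\end{itemize}
\end{theorem}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
Let $Y$ be the variety of chains of flags $F_0,\dots,F_N$ of type $\beta\Delta$ that begin and end at the standard flag. The group $U$ of upper unitriangular matrices acts freely on $Y$, and $X(\beta)=R^\circ_{w_0,\beta}$ is a slice. Augmentations are the points of $Y$, and the matrix identity \eqref{eq:key} shows that their homotopy classes are the $U$-orbits. Framed sheaves are also $U$-orbits, as one reads off from the front.

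A point of $Y$ has an evident $U$-invariant: the sequence of relative positions of the pairs $(F_0,F_k)$. We show that each decomposition is the partition into level sets of this invariant. For the Deodhar decomposition this is the definition. For weaves it holds because $F_0$ and $F_k$ are separated by a reduced word on some slice. For rulings it follows from a telescoping product of triangular matrices. For sheaves it follows by choosing a basis adapted to both $F_0$ and $F_k$.

In particular, we never translate a weave into Morse complex sequences. That translation is the core of the proof in \cite{ACHLLW}, and requires a braid category, a ruling category and a calculus of moves with trivial monodromy. We also work on a single front, so that no Legendrian isotopies or invariance theorems are needed. Apart from the definitions, the inputs are the Bruhat decomposition, the description of the dga of a plat front, and the description of sheaves on a front by linear algebra. Each is stated where it is used, and no result of \cite{ACHLLW} is assumed. The further results of that paper, on cluster variables, cycle deletion and Morse complex $2$-families, are not treated here.

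\subsection{Earlier work}
To our knowledge, \cite{ACHLLW} contains the only earlier proof of the full theorem. The closest precedent for our approach is due to Su. For braids $\beta=\Delta\gamma$, he points out in the introduction of \cite{SuDual} that the cell decomposition of the braid variety becomes the Henry--Rutherford decomposition under the equivalence of \cite{NRSSZ}. In \cite{SuTangles} he obtains ruling decompositions from the normal form of Barannikov \cite{Barannikov}, which for an acyclic two-term complex is the Bruhat decomposition; see also \cite{PT}.

Several ingredients below are known as well. Braid matrices were used to compute differentials by K\'alm\'an \cite{Kalman} and Casals--Ng \cite{CN}. Henry--Rutherford \cite{HRequiv} related dga homotopies to handleslides over $\mathbb Z/2$ by counting half-disks, and similar matrix identities occur in \cite[Section 7]{NRSSZ}. Proposition \ref{prop:aug} adapts that idea to our front. The isomorphism between $X(\beta)$ and the moduli space of sheaves is due to Casals--Li \cite{CL} and Casals--Weng \cite{CW}. Flag labelings of weaves come from \cite{CZ,CGGS}, and inductive weaves from \cite{CGGLSS}. It is already remarked in \cite{CGGS} that strata defined by Bruhat cells can be realized by simplifying weaves. Finally, the computation in Proposition \ref{prop:ruling} is essentially the one behind the Marsh--Rietsch parametrization of Deodhar pieces \cite{MR}.

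\subsection{Organization}
Section \ref{sec:background} introduces $Y$ and identifies the four varieties with $Y/U$. Section \ref{sec:decomp} recalls the four decompositions. Section \ref{sec:compare} compares them and proves Theorem \ref{thm:main}.

\section{Background on braids, flags and rulings}\label{sec:background}

In this section we define the four varieties and construct the isomorphisms between them.

\subsection{Braids and flags}
Let $G=\GL(n,\C)$, and let $U\subset B\subset G$ be the groups of upper unitriangular and upper triangular matrices. We write $E_{pq}$ for the matrix units, and identify $v\in S_n$ with the matrix sending $e_p$ to $e_{v(p)}$. For a simple transposition $s_i$ we have $vs_i<v$ in the Bruhat order if and only if $v(i)>v(i+1)$.

A coset $F=gB$ is the flag with subspaces $F^p=g\langle e_1,\dots,e_p\rangle$. The standard flag is denoted by $K$. We write $gB\xrightarrow{v}hB$, and call $v$ the \emph{relative position}, if $g^{-1}h\in BvB$. Two flags are in relative position $s_i$ when they differ in dimension $i$ and in no other dimension. A \emph{gallery} of type $\gamma=\sigma_{j_1}\cdots\sigma_{j_m}$ is a chain of flags
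\[
F_0\xrightarrow{s_{j_1}}F_1\xrightarrow{s_{j_2}}\cdots\xrightarrow{s_{j_m}}F_m.
\]
We use the Bruhat decomposition in the following standard form; see \cite[Section 8.3]{Springer}.

\begin{lemma}\label{lem:bruhat}
Let $\gamma$ be a reduced word for $v$ and let $F$ be a flag. Taking the last flag is an isomorphism from the variety of galleries of type $\gamma$ starting at $F$ onto $\{F'\mid F\xrightarrow{v}F'\}$. Moreover, $u\mapsto uw_0B$ is an isomorphism from $U$ onto $\{F'\mid K\xrightarrow{w_0}F'\}$. \qed
\end{lemma}

\begin{lemma}\label{lem:step}
Suppose that $K\xrightarrow{v}F\xrightarrow{s_i}F'$. If $vs_i>v$, then $K\xrightarrow{vs_i}F'$. If $vs_i<v$, choose a reduced word for $v$ ending in $\sigma_i$, and let $F^-$ be the penultimate flag of the gallery of this type from $K$ to $F$. Then exactly one of the following holds:
\begin{enumerate}
\item $F^-=F'$ and $K\xrightarrow{vs_i}F'$;
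\item $F^-\xrightarrow{s_i}F'$ and $K\xrightarrow{v}F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $vs_i>v$, append $F'$ to a gallery of reduced type from $K$ to $F$. If $vs_i<v$, then $F^-$ and $F'$ agree outside dimension $i$. If they are equal, delete $F$ from the gallery, and otherwise replace $F$ by $F'$. In every case the new gallery has reduced type, so Lemma \ref{lem:bruhat} gives the position of $F'$.
\end{proof}

Put $S_i(z)=1+zE_{i,i+1}$. The \emph{braid matrix} is $B_i(z)=s_iS_i(z)$. In rows and columns $i,i+1$ we have
\begin{equation}\label{eq:braidmatrix}
B_i(z)=\begin{pmatrix}0&1\\1&z\end{pmatrix},\qquad B_i(z)^{-1}=\begin{pmatrix}-z&1\\1&0\end{pmatrix}.
\end{equation}
The flag $B_i(z)^{-1}B$ is obtained from $K$ by replacing $K^i$ with $K^{i-1}+\C(e_{i+1}-ze_i)$. Every flag in position $s_i$ relative to $K$ has this form for a unique $z$. Hence the formulas
\begin{equation}\label{eq:coords}
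g_k(z)=B_{j_k}(z_k)\cdots B_{j_1}(z_1),\qquad F_k=g_k(z)^{-1}B
\end{equation}
identify $\C^m$ with the variety of galleries of type $\gamma$ starting at $K$. We call $z$ the \emph{coordinates} of the gallery, and pass freely between the two.

\subsection{Braid varieties}
From now on we fix the words $\beta=\sigma_{i_1}\cdots\sigma_{i_\ell}$ and $\Delta=\sigma_{i_{\ell+1}}\cdots\sigma_{i_N}$, with $\delta(\beta)=w_0$. The word $\Delta$ is a reduced word for $w_0$. The \emph{braid variety} is
\[
X(\beta)=\{z\in\C^\ell\mid g_\ell(z)w_0\in B\}.
\]
The \emph{braid Richardson variety} $R^\circ_{w_0,\beta}$ is the variety of galleries of type $\beta$ from $K$ to $w_0B$. Thus \eqref{eq:coords} is an isomorphism $X(\beta)\cong R^\circ_{w_0,\beta}$.

\begin{definition}[Closed galleries]
Let $Y$ be the variety of galleries of type $\beta\Delta$ with $F_0=F_N=K$. In coordinates, $Y=\{z\in\C^N\mid g_N(z)\in B\}$. The group $U$ acts on $Y$ by translating all the flags.
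\end{definition}

\begin{lemma}\label{lem:slice}
Every point of $X(\beta)$ extends uniquely to a closed gallery, and the resulting action map $U\times X(\beta)\to Y$ is an isomorphism. In particular, $U$ acts freely and $Y/U\cong X(\beta)$.
\end{lemma}
\begin{proof}
By the first part of Lemma \ref{lem:bruhat}, applied to $\Delta$, the variety $Y$ is isomorphic to the variety of galleries $(K,F_1,\dots,F_\ell)$ of type $\beta$ with $K\xrightarrow{w_0}F_\ell$. By the second part, $F_\ell=uw_0B$ for a unique $u\in U$, which depends algebraically on $F_\ell$. The inverse of the action map is $F_\bullet\mapsto(u,u^{-1}F_\bullet)$.
\end{proof}

\begin{definition}[Distinguished sequences]
A sequence of permutations $v_0=e,v_1,v_2,\dots$ is \emph{distinguished} if, for each $k$, either $v_k=v_{k-1}s_{i_k}$, or else $v_k=v_{k-1}$ and $v_ks_{i_k}<v_k$. It is a distinguished sequence \emph{for $w_0$} if it ends with $v_\ell=w_0$, and it is \emph{closed} if it ends with $v_N=e$.
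\end{definition}

In a closed sequence we have $v_k=s_{i_N}\cdots s_{i_{k+1}}$ for $\ell\le k\le N$. Indeed, if this holds for some $k>\ell$, then $v_ks_{i_k}>v_k$ because $\Delta$ is reduced, and so $v_{k-1}=v_ks_{i_k}$. In particular $v_\ell=w_0$. Conversely, the same formula extends any distinguished sequence for $w_0$ to a closed one. We therefore identify the two kinds of sequences.

For a closed distinguished sequence $\fv=(v_0,\dots,v_N)$, put
\[
Y_\fv=\{F_\bullet\in Y\mid K\xrightarrow{v_k}F_k\text{ for all }k\}.
\]
These sets partition $Y$ by Lemma \ref{lem:step}. They are $U$-invariant because $U$ fixes $K$.

\subsection{Legendrian links and normal rulings}
Let $\La=\La(\beta\Delta)$ be the link with the plat front in Figure \ref{fig:front}. The front has $n$ \emph{upper strands} of Maslov potential $1$, and $n$ \emph{lower strands} of Maslov potential $0$ which carry the braid. There is a marked point at each right cusp. Left cusps, right cusps and upper strands are numbered from bottom to top.

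\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \j in {1,2,3}{
 \draw (0,0.5*\j) to[out=0,in=180] (3,0.5*\j+1.1) -- (7,0.5*\j+1.1) to[out=0,in=180] (10,0.5*\j);
 \draw (0,0.5*\j) to[out=0,in=180] (3,0.5*\j-1.1) -- (7,0.5*\j-1.1) to[out=0,in=180] (10,0.5*\j);
 \node[left] at (0,0.5*\j) {$\j$};
 \node[right] at (10,0.5*\j) {$t_{\j}$};
}
\draw[fill=white] (3.8,-0.85) rectangle (6.2,0.65);
\node at (5,-0.1) {$\beta\Delta$};
\node at (1.2,-1.25) {$a_{pq}$};
\node at (5,-1.25) {$x_1,\dots,x_N$};
\node at (8.8,-1.25) {$c_{pq}$};
\end{tikzpicture}
\caption{The front of $\La(\beta\Delta)$ for $n=3$.}\label{fig:front}
\end{figure}

The crossings $x_1,\dots,x_N$ of the braid have degree $0$. The vertical lines through them cut the plane into \emph{strips} $0,\dots,N$, and in each strip we number the lower strands from bottom to top. In strip $0$, upper strand $p$ meets lower strand $q$ for $p<q$, in a crossing $a_{pq}$ of degree $-1$. In strip $N$, lower strand $p$ meets upper strand $q$ for $p>q$, in a crossing $c_{pq}$ of degree $1$. The $p$-th right cusp is denoted by $c_{pp}$ and also has degree $1$.

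A \emph{normal ruling} divides the front into pairs of paths, each pair running from a left cusp to a right cusp and bounding a \emph{ruling disk}. At a crossing, the two paths either pass through each other or both turn. In the second case the crossing is a \emph{switch}. A switch must have degree $0$, and near it the two disks must be nested or disjoint. Any other crossing is a \emph{return} if the disks are interlaced on its left, and a \emph{departure} if they are interlaced on its right.

\begin{lemma}\label{lem:rulings}
There is a bijection $\rho\mapsto\fv_\rho=(v_0,\dots,v_N)$ from normal rulings of $\La$ to closed distinguished sequences. In strip $k$, the $j$-th disk of $\rho$ lies between lower strand $v_k^{-1}(j)$ and upper strand $j$. The crossing $x_k$ is a return, a switch or a departure according as $v_k>v_{k-1}$, $v_k=v_{k-1}$ or $v_k<v_{k-1}$.
\end{lemma}
\begin{proof}
Only the $x_k$ can be switches. So the disk starting at the $j$-th left cusp is bounded above by upper strand $j$, ends at the $j$-th right cusp, and is bounded below by lower strands. This defines permutations $v_k$ as in the statement, with $v_0=v_N=e$.

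Let $i=i_k$. If $x_k$ is a switch then $v_k=v_{k-1}$, and otherwise $v_k=v_{k-1}s_i$. To the left of $x_k$, the two disks meeting there are nested if $v_{k-1}(i)>v_{k-1}(i+1)$, and interlaced otherwise. Thus a switch is allowed exactly when $v_{k-1}s_i<v_{k-1}$, which is the rule defining distinguished sequences.
\end{proof}

\subsection{Augmentations and closed galleries}
The dga $\A(\La)$ is generated by the $a_{pq}$, $x_k$ and $c_{pq}$, together with invertible elements $t_1,\dots,t_n$ of degree $0$ satisfying $\partial t_p=0$. Since the front is plat, the differential has the following description \cite{Ng}.

Apart from one term $t_p^{\pm1}$ in $\partial c_{pp}$, the terms of $\partial b$ correspond to disks. A disk is bounded by a \emph{top path} and a \emph{bottom path} in the front, which leave a common left cusp, run to the right, and first meet again at $b$. A path may turn at a crossing, provided that the disk covers only one quadrant there. The term of the disk is the product of these corners, read counterclockwise from $b$. A corner of the top path at $x_k$ contributes $-x_k$, and every other corner contributes its generator. These are the signs of \cite{NRSSZ}, with the lower and right quadrants of each $x_k$ taken negative. The other usual conventions differ by changing the signs of generators.

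An \emph{augmentation} is a unital dga map $\epsilon\colon\A(\La)\to\C$, where $\C$ lies in degree $0$. Let $\V(\La)$ be the variety of augmentations. A \emph{homotopy} from $\epsilon$ to $\epsilon'$ is a linear map $\eta\colon\A(\La)\to\C$ of degree $1$ with
\[
\epsilon-\epsilon'=\eta\circ\partial,\qquad \eta(ab)=\eta(a)\epsilon'(b)+(-1)^{|a|}\epsilon(a)\eta(b).
\]
The \emph{augmentation variety} $\Aug(\La)$ is the quotient of $\V(\La)$ by homotopy.

\begin{proposition}\label{prop:aug}
Setting $z_k=\epsilon(x_k)$ defines an isomorphism $\V(\La)\cong Y$, under which homotopy classes are $U$-orbits. Hence $\Aug(\La)\cong Y/U$.
\end{proposition}
\begin{proof}
By \eqref{eq:braidmatrix}, the $(p',p)$ entry of $B_{i_k}(z_k)$ is the weight with which a bottom path passes $x_k$ from lower strand $p$ to lower strand $p'$. Likewise, the $(q,q')$ entry of $B_{i_k}(z_k)^{-1}$ is the weight with which a top path passes from $q$ to $q'$.

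For degree reasons, the only equations on an augmentation are $\epsilon(\partial c_{pq})=0$ for $p\ge q$. A disk contributing to $\epsilon(\partial c_{pq})$ turns only at the $x_k$. Its top path is therefore upper strand $q$, and its bottom path crosses the braid from $q$ to $p$. So the equations are
\[
g_N(z)_{pq}=0\quad(p>q),\qquad g_N(z)_{pp}+\epsilon(t_p)^{\pm1}=0.
\]
The first ones say that $z\in Y$, and the others then determine $\epsilon(t_p)\in\C^\ast$. Thus $\V(\La)\cong Y$.

Now let $\epsilon,\epsilon'$ have coordinates $z,z'$ and galleries $F_\bullet,F'_\bullet$. A homotopy $\eta$ is determined by the strictly upper triangular matrix $H_0=(\eta(a_{pq}))$. We compute $\eta(\partial x_k)$ from $H_0$.

A \emph{half-disk} is a top path and a bottom path as above which, without having met again, stop on lower strands on a common vertical line through the braid. At the start of the braid there is exactly one half-disk ending on lower strands $p<q$. Indeed, a path can turn at most once in strip $0$, so the half-disk must come from the $p$-th cusp and have the single corner $a_{pq}$. Hence the word of any half-disk has the form $PaQ$, where $a$ is one of the $a_{pq}$, and $P$ and $Q$ are the products of the corners of the top and bottom paths in the braid. Give it the weight $\epsilon(P)\eta(a)\epsilon'(Q)$, which is the value of $\eta$ on this word.

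Let $(H_k)_{pq}$ be the total weight of the half-disks ending on lower strands $p<q$ just after $x_k$, and set $(H_k)_{pq}=0$ for $p\ge q$. Write $i=i_k$. The half-disks that reach $x_k$ on strands $i,i+1$ close up there, and give the terms of $\partial x_k$. All the others continue past $x_k$. So $\eta(\partial x_k)=h_k$, where
\begin{equation}\label{eq:recursion}
h_k=(H_{k-1})_{i,i+1},\qquad H_k=B_i(z_k')\,(H_{k-1}-h_kE_{i,i+1})\,B_i(z_k)^{-1}.
\end{equation}
These weights and formulas make sense for any strictly upper triangular $H_0$. Since $B_i(z_k')S_i(h_k)B_i(z_k)^{-1}=s_iS_i(z_k'+h_k-z_k)s_i$, they give
\begin{equation}\label{eq:key}
B_i(z_k')\,(1+H_{k-1})\,B_i(z_k)^{-1}=1+H_k+(z_k'+h_k-z_k)E_{i+1,i}.
\end{equation}
The right side is upper triangular exactly when $z_k-z_k'=h_k$, and it then equals $1+H_k$. Put $u=1+H_0$. By induction on $k$,
\begin{equation}\label{eq:orbit}
z_k-z_k'=h_k\ \text{ for all }k\quad\Longleftrightarrow\quad g_k(z')\,u\,g_k(z)^{-1}\in B\ \text{ for all }k,
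\end{equation}
and in that case $g_k(z')ug_k(z)^{-1}=1+H_k$. The right side of \eqref{eq:orbit} says that $uF_\bullet=F'_\bullet$. Thus homotopic augmentations lie in the same orbit.

Conversely, suppose that $uF_\bullet=F'_\bullet$ with $u\in U$, and take $H_0=u-1$. Then $g_N(z')u=(1+H_N)g_N(z)$, so $g_N(z)$ and $g_N(z')$ have the same diagonal and $\epsilon(t_p)=\epsilon'(t_p)$. Define $\eta$ by $\eta(a_{pq})=(H_0)_{pq}$, by zero on the other generators, and by the product rule. The equation $\epsilon-\epsilon'=\eta\circ\partial$ holds on the $t_p$, on the $x_k$ by \eqref{eq:orbit}, and on the remaining generators for degree reasons. Both sides obey the same product rule, so it holds on all of $\A(\La)$.
\end{proof}

\subsection{Sheaves and closed galleries}
We consider sheaves on the plane with singular support on $\La$ that have microlocal rank $1$ and vanish on the unbounded region. The Maslov potential takes only the values $0$ and $1$, the bounded regions are disks, and every cusp points into the unbounded region. By \cite[Theorem 3.12 and Section 5]{STZ}, such a sheaf amounts to a vector space for each region, zero for the unbounded one, and a linear map going upward across each arc, subject to two conditions.
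\begin{enumerate}
\item The map across a lower strand is injective with one-dimensional cokernel. The map across an upper strand is surjective with one-dimensional kernel.
\item The square of maps around each crossing commutes, and the associated sequence $0\to V_{\mathrm{south}}\to V_{\mathrm{west}}\oplus V_{\mathrm{east}}\to V_{\mathrm{north}}\to0$ is exact.
\end{enumerate}
A \emph{framing} trivializes the microlocal stalk at each marked point. Equivalently, it is a choice of nonzero vector in the kernel across each upper strand, above the braid. The moduli space of framed sheaves up to isomorphism is $\Mfr(\La)$.

Say that a point off the front has \emph{type} $(p,q)$ if exactly $p$ lower strands and $q$ upper strands pass below it.

\begin{proposition}\label{prop:sheaves}
There is an isomorphism $Y/U\cong\Mfr(\La)$. It sends $F_\bullet$ to the sheaf whose stalk at points of type $(p,q)$ in strip $k$ is the image of $F_k^p$ in $\C^n/K^q$, with the natural maps and with the framing $e_q\in K^q/K^{q-1}$.
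\end{proposition}
\begin{proof}
Given a framed sheaf, let $V$ be its stalk of type $(n,0)$. The kernels of the surjections from $V$ to the stalks of type $(n,q)$ form a complete flag. Choose an isomorphism $V\cong\C^n$ taking this flag to $K$ and the framing to the vectors $e_q$. The group $U$ acts simply transitively on these choices.

In strip $k$, the stalks of type $(p,0)$ inject into $V$ and form a flag $F_k$. Condition (2) at $x_k$ says that $F_{k-1}\xrightarrow{s_{i_k}}F_k$. The remaining regions lie in the strips $k=0$ and $k=N$, each of which contains a triangular grid of regions of types $(p,q)$ with $q\le p$. As the grid commutes, the map $F_k^p\to\C^n/K^q$ factors as a surjection onto the stalk of type $(p,q)$ followed by an injection. That stalk is therefore the image of the map. Points of type $(p,p)$ lie in the unbounded region, so $F_k^p=K^p$. Hence $F_0=F_N=K$, and the sheaf has the stated form.

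Conversely, for any closed gallery the stated stalks satisfy (1) and (2). This is clear along the braid, and in strips $0$ and $N$ the stalks are the coordinate spaces $K^p/K^q$. Both constructions use only kernels and images of maps of constant rank, so they are algebraic in families.
\end{proof}

\section{The four decompositions}\label{sec:decomp}

In this section we recall how the pieces are defined. That each family of pieces is a partition will be a consequence of Section \ref{sec:compare}.

\subsection{Weave decomposition}\label{sec:weavedef}
A \emph{simplifying weave} $\w\colon\beta\to\Delta$ is a planar graph with edges colored by $1,\dots,n-1$, whose generic horizontal slices spell braid words. The top slice is $\beta$ and the bottom slice is $\Delta$. Consecutive slices differ by one braid relation (a tetravalent or hexavalent vertex), by $\sigma_i^2\to\sigma_i$ (a trivalent vertex), or by $\sigma_i^2\to1$ (a cup).

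Following \cite[Section 5]{CGGS}, in the conventions of \cite{ACHLLW}, draw a dashed ray to the right from each trivalent vertex and each cup. The rays and the edges cut each other into segments. A point of the variety $\mathfrak X(\w)$ assigns a complex number to each edge segment and a matrix $V\in B$ to each dashed segment. The numbers on the bottom slice must lie in $X(\Delta)$, and the following \emph{monodromy equations} must hold.
\begin{itemize}
\item At a tetravalent or hexavalent vertex, the products of the braid matrices above and below agree. The products are ordered as in \eqref{eq:coords}.
\item At a trivalent vertex, $B_i(b)B_i(a)=VB_i(c)$, and at a cup, $B_i(b)B_i(a)=V$. Here $a,b$ label the left and right upper edges, and $c$ labels the lower edge.
\item Where a ray crosses an edge, $B_j(a)V=V'B_j(a')$. Here $a,a'$ are the labels above and below, and $V,V'$ are the labels on the left and right.
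\end{itemize}
The \emph{piece} of $\w$ is the image of the map $\mathfrak X(\w)\to X(\beta)$ that reads off the top slice.

A \emph{right simplifying weave} is built in stages $k=1,\dots,\ell$. After stage $k$ the slice is $\gamma_k\sigma_{i_{k+1}}\cdots\sigma_{i_\ell}$, where $\gamma_k$ is reduced and $\gamma_0$ is empty. If $\gamma_{k-1}\sigma_{i_k}$ is reduced, it is taken as $\gamma_k$. If not, braid relations are used to rewrite $\gamma_{k-1}$ so that it ends in $\sigma_{i_k}$, and this letter is joined to the $k$-th letter of $\beta$ by either a trivalent vertex or a cup. The word $\gamma_\ell$ must represent $w_0$, and is finally rewritten as $\Delta$.

The permutations $v_k$ represented by the $\gamma_k$ form a distinguished sequence for $w_0$, and every such sequence arises, because the two sets of rules are the same. The weave is \emph{associated to $\rho$} if its sequence is $\fv_\rho$. By Lemma \ref{lem:rulings}, this means that its trivalent vertices occur at the switches of $\rho$, and its cups at the departures in $\beta$.

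\subsection{Ruling decomposition}\label{sec:rulingdef}
We write out the construction of \cite[Sections 4--6]{HR} for our front. The Morse complex sequences used there are specified by \emph{handleslide marks}, which are vertical segments carrying a coefficient and joining two strands of equal Maslov potential. A mark between lower strands $p<q$ with coefficient $y$ acts on the lower strands by the matrix $1+yE_{pq}$. The crossing $x_k$ acts by $s_{i_k}$, and matrices are composed as in \eqref{eq:coords}. As in \cite{ACHLLW}, the coefficients are the negatives of those in \cite{HR}.

An \emph{A-form} has one mark just before each $x_k$, joining the crossing strands. If its coefficient is $z_k$, then the mark and the crossing together act by $B_{i_k}(z_k)$. With our signs, this A-form corresponds to the augmentation with $\epsilon(x_k)=z_k$.

An \emph{SR-form} for a normal ruling $\rho$ also has one mark just before each $x_k$, joining the crossing strands. Its coefficient $y_k$ is arbitrary at a return, zero at a departure, and nonzero at a switch. A switch is followed by a second such mark, with coefficient $-y_k^{-1}$. As every right cusp has a marked point, there are no further conditions on the $y_k$. The crossing $x_k$ and these marks act by
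\begin{equation}\label{eq:M}
M_k=\begin{cases}B_{i_k}(y_k)&\text{at a return or a departure},\\ S_{i_k}(-y_k^{-1})B_{i_k}(y_k)&\text{at a switch}.\end{cases}
\end{equation}
The remaining marks of an SR-form join the other two boundary paths of the disks meeting at $x_k$. In our front these are upper strands, so those marks do not act on the lower strands.

An SR-form is turned into an A-form by sweeping its marks from left to right, leaving one mark behind just before each $x_k$. Each move of the sweep through the braid preserves the product of the matrices. The marks on lower strands that are carried along after $x_k$ multiply to an element of $U$. The resulting A-form therefore satisfies
\begin{equation}\label{eq:sweep}
M_k\cdots M_1\in U g_k(z),\qquad\text{and hence}\qquad F_k=M_1^{-1}\cdots M_k^{-1}B,
\end{equation}
for all $k$. By \eqref{eq:coords}, the second formula determines $z$. Let $W_\rho$ be the set of all $z$ obtained in this way from SR-forms for $\rho$. The \emph{piece of the ruling decomposition} indexed by $\rho$ is the image of $W_\rho$ in $\Aug(\La)$.

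\subsection{Sheaf decomposition}
Let $\F$ be a framed sheaf, written as in Proposition \ref{prop:sheaves}. Intersecting with the flag $F_0=K$ to the left of the braid gives subsheaves
\[
0=R_0\F\subset R_1\F\subset\dots\subset R_n\F=\F.
\]
The stalk of $R_j\F$ at points of type $(p,q)$ in strip $k$ is the image of $F_k^p\cap K^j$ in $\C^n/K^q$. This is the ruling filtration of \cite{STZ}, as extended to $(-1)$-closures in \cite{ACHLLW}. The \emph{piece of the sheaf decomposition} indexed by $\rho$ consists of the sheaves for which the supports of the quotients $R_j\F/R_{j-1}\F$ are the ruling disks of $\rho$.

\subsection{Deodhar decomposition}
Let $\fv$ be a distinguished sequence for $w_0$. Its \emph{Deodhar piece} consists of the galleries in $R^\circ_{w_0,\beta}$ with $K\xrightarrow{v_k}F_k$ for $0\le k\le\ell$. Measuring positions from the first flag, rather than the last, is the right inductive convention of \cite{ACHLLW}. Under Lemma \ref{lem:slice}, this piece is $X(\beta)\cap Y_\fv=Y_\fv/U$.

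\section{Comparing the decompositions}\label{sec:compare}

We now show that the other three decompositions also have the pieces $Y_\fv/U$.

\subsection{Weaves and relative positions}
A \emph{flag labeling} of a weave assigns a flag to each region of its complement, with $K$ on the leftmost region and $w_0B$ on the rightmost one. The flags on the two sides of an edge of color $i$ must be in relative position $s_i$. Dashed rays are ignored.

\begin{lemma}\label{lem:labeling}
A gallery lies in the piece of a simplifying weave $\w$ if and only if it is the top row of a flag labeling of $\w$.
\end{lemma}
\begin{proof}
By \eqref{eq:coords}, numbers on the edges of a slice are the same as a gallery along the slice starting at $K$. Consider the slices just above and just below a vertex or cup. For a gap between edges that continues from one slice to the other, let $g$ and $g'$ be the two partial products \eqref{eq:coords}. The gap receives the same flag from both slices if and only if $g\in Bg'$.

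To the left of the vertex or cup, the numbers on the two slices agree if and only if the flags do. Assume this. For a trivalent vertex or a cup, the monodromy equations there and along the ray say precisely that $g=Vg'$ in every gap to the right, where $V$ labels the dashed segment in that gap. They can be solved with all $V\in B$ if and only if the flags agree.

For a tetravalent or hexavalent vertex, the monodromy equation gives $g=g'$ in every gap to the right, so the flags agree. Conversely, suppose that the flags agree. Distant braid matrices commute, and
\[
B_i(c)B_{i+1}(b)B_i(a)=B_{i+1}(a)B_i(b-ac)B_{i+1}(c).
\]
So the monodromy equation can always be solved for the edges below the vertex, keeping all other numbers unchanged. This solution gives the prescribed flags in all continuing gaps. By the uniqueness in Lemma \ref{lem:bruhat}, it also gives the prescribed flags in the new gaps.

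Finally, the condition on the bottom slice says that the rightmost flag is $w_0B$.
\end{proof}

\begin{proposition}\label{prop:weave}
The piece of any right simplifying weave with sequence $\fv$ is $X(\beta)\cap Y_\fv$.
\end{proposition}
\begin{proof}
Consider a flag labeling with top row $F_0,\dots,F_\ell$. The first $k$ stages involve only the first $k$ letters of $\beta$. So on the slice after stage $k$, the regions labeled $K$ and $F_k$ are separated by the reduced word $\gamma_k$. Lemma \ref{lem:bruhat} gives $K\xrightarrow{v_k}F_k$.

Conversely, given a gallery in $X(\beta)\cap Y_\fv$, we extend it downward to a flag labeling. By Lemma \ref{lem:bruhat}, a labeling always extends across a braid relation. Suppose that stage $k$ ends with a trivalent vertex or a cup. The three flags just above it are $F^-,F_{k-1},F_k$, where $F^-$ is the penultimate flag of a gallery of reduced type from $K$ to $F_{k-1}$. At a trivalent vertex we have $v_k=v_{k-1}$, so Lemma \ref{lem:step} gives $F^-\xrightarrow{s_{i_k}}F_k$. At a cup we have $v_k=v_{k-1}s_{i_k}$, so it gives $F^-=F_k$. In both cases this is the condition needed to continue the labeling.
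\end{proof}

\subsection{Rulings and relative positions}

\begin{proposition}\label{prop:ruling}
For every normal ruling $\rho$ we have $W_\rho=Y_{\fv_\rho}$.
\end{proposition}
\begin{proof}
Let $\fv_\rho=(v_0,\dots,v_N)$. We claim that the matrices \eqref{eq:M} satisfy
\[
v_{k-1}M_k^{-1}v_k^{-1}\in B.
\]
Write $v=v_{k-1}$, $i=i_k$ and $y=y_k$. At a return or a departure, this matrix is
\[
vS_i(-y)v^{-1}=1-yE_{v(i),v(i+1)}.
\]
It lies in $B$, because $v(i)<v(i+1)$ at a return and $y=0$ at a departure. At a switch, the nontrivial block of $M_k$ is
\[
\begin{pmatrix}1&-y^{-1}\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&y\end{pmatrix}=\begin{pmatrix}-y^{-1}&0\\1&y\end{pmatrix}.
\]
So the only nonzero off-diagonal entry of $vM_k^{-1}v^{-1}$ is in position $(v(i+1),v(i))$, and $v(i+1)<v(i)$ at a switch. This proves the claim. Multiplying these matrices together gives
\begin{equation}\label{eq:telescope}
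M_1^{-1}\cdots M_k^{-1}\in Bv_k.
\end{equation}
By \eqref{eq:sweep} we get $K\xrightarrow{v_k}F_k$ for all $k$, and so $W_\rho\subset Y_{\fv_\rho}$.

Conversely, let $F_\bullet\in Y_{\fv_\rho}$. Suppose that $y_1,\dots,y_{k-1}$ have been chosen so that $F_{k-1}=gB$, where $g=M_1^{-1}\cdots M_{k-1}^{-1}$. There is a unique $y_k\in\C$ with $F_k=gB_{i_k}(y_k)^{-1}B$. Either formula in \eqref{eq:M}, when defined, then gives $F_k=gM_k^{-1}B$. It remains to check that this $y_k$ is allowed in an SR-form for $\rho$.

At a return there is no condition. Otherwise $v_{k-1}s_{i_k}<v_{k-1}$, and $g\in Bv_{k-1}$ by \eqref{eq:telescope}. If $y_k=0$, the computation for a departure shows that $F_k$ has position $v_{k-1}s_{i_k}$ relative to $K$. If $y_k\ne0$, the computation for a switch shows that it has position $v_{k-1}$. Since its position is $v_k$, the coefficient $y_k$ is zero at a departure of $\rho$ and nonzero at a switch. Thus $F_\bullet\in W_\rho$.
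\end{proof}

\subsection{Sheaves and relative positions}

\begin{proposition}\label{prop:sheafpiece}
The piece of the sheaf decomposition indexed by $\rho$ is $Y_{\fv_\rho}/U$.
\end{proposition}
\begin{proof}
Let $\F$ be the sheaf of a gallery in $Y_{\fv_\rho}$, and fix a strip $k$. Write $F_k=bv_kB$ with $b\in B$, and put $f_m=be_m$. Then
\[
K^j=\langle f_m\mid m\le j\rangle,\qquad F_k^p=\langle f_m\mid v_k^{-1}(m)\le p\rangle.
\]
At a point of type $(p,q)$, the stalk of $R_j\F$ therefore has as a basis the $f_m$ with $q<m\le j$ and $v_k^{-1}(m)\le p$. So the stalk of $R_j\F/R_{j-1}\F$ is a line if $q<j$ and $v_k^{-1}(j)\le p$, and is zero otherwise. These inequalities say that the point lies below upper strand $j$ and above lower strand $v_k^{-1}(j)$. By Lemma \ref{lem:rulings}, the support of the quotient is the $j$-th disk of $\rho$.

Thus $Y_{\fv_\rho}/U$ is contained in the piece indexed by $\rho$. Equality follows, because the sets $Y_{\fv_\rho}/U$ cover the moduli space and a ruling is determined by its disks.
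\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:coords}, Lemma \ref{lem:slice} and Propositions \ref{prop:aug} and \ref{prop:sheaves}, all four varieties are isomorphic to $Y/U$. Lemma \ref{lem:rulings} provides the bijection $\rho\mapsto\fv_\rho$. The Deodhar piece of $\fv_\rho$ is $Y_{\fv_\rho}/U$ by definition. The weave, ruling and sheaf pieces of $\rho$ are equal to the same set by Propositions \ref{prop:weave}, \ref{prop:ruling} and \ref{prop:sheafpiece}.
\end{proof}

\begin{remark}
The isomorphism $X(\beta)\to\Aug(\La)$ is explicit for every $\beta$. It sends $z$ to the class of the unique augmentation with $\epsilon(x_k)=z_k$ for $1\le k\le\ell$.
\end{remark}

\begin{example}
Let $n=2$ and $\beta=\sigma_1^3$, and write $s=s_1$. The closed distinguished sequences are $(e,s,s,s,e)$ and $(e,s,e,s,e)$. They correspond to $F_2\ne K$ and $F_2=K$, that is, to $z_2\ne0$ and $z_2=0$. In the first case the weave has two trivalent vertices, the ruling switches at $x_2$ and $x_3$, and \eqref{eq:sweep} gives $z=(y_1,y_2,y_3-y_2^{-1},-y_3^{-1})$. In the second case the weave has one cup, the ruling has no switches, and $z=(y_1,0,y_3,0)$. The group $U\cong\C$ translates $z_1$ and fixes the other coordinates, so the two pieces of $Y/U$ are $(\C^\ast)^2$ and $\C$.
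\end{example}

\end{document}
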